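\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Convexity, averages over balls and the sharp lower estimate of
moduli of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a Banach space of functions on $\R^d$ or $\T^d$ on which
translations act continuously and isometrically, and suppose that for some
$2\le s<\infty$ and $m>0$
\[
\max(\|F+G\|_B,\|F-G\|_B)^s\ge\|F\|_B^s+m\|G\|_B^s,\qquad F,G\in B.
\]
We give a one-page, self-contained proof of the sharp lower estimate of
$\omega^r(f,t)_B$ by $\omega^{r+1}(f,\cdot)_B$ due to Ditzian and Prymak.
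It consists of a single application of the convexity condition, an average
over a ball, and a telescoping sum. It needs no $K$-functionals, no Fourier
transform and no direct or converse approximation theorems. The sharp Jackson
inequality is a corollary. A Gaussian version of the argument shows that the
best constant valid for all such spaces grows with the dimension like
$d^{r/2}$.

\medskip
\noindent{\bf Key words and phrases:} Averaged moduli of smoothness, uniform
convexity, sharp Jackson inequality, reverse Marchaud inequality.

\noindent{\bf AMS subject classification:} 41A17, 41A63, 46B20.
\end{abstract}

\section{Introduction}

For $L_p$ with $1<p<\infty$, the elementary inequality
$\omega^{r+1}(f,t)_p\le2\omega^r(f,t)_p$ remains true, up to a constant, when
its left side is replaced by a weighted sum over all larger dyadic scales.
Estimates of this kind go back to Timan \cite{Ti} for functions on $\T$. The
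multivariate case was obtained by Dai, Ditzian and Tikhonov \cite{Da-Di-Ti}
from Littlewood--Paley theory; see \cite{Ko-Ti} for a survey. Ditzian and
Prymak \cite{Di-Pr} showed that it is enough for the norm to satisfy
\begin{equation}\label{convex}
\max(\|F+G\|_B,\|F-G\|_B)^s\ge\|F\|_B^s+m\|G\|_B^s,\qquad F,G\in B,
\end{equation}
with some $2\le s<\infty$ and $m>0$, together with
\begin{equation}\label{transl}
\|T_hf\|_B=\|f\|_B\quad(h\in\R^d),\qquad
\lim_{h\to0}\|T_hf-f\|_B=0,\qquad f\in B,
\end{equation}
where $T_hf(x)=f(x+h)$, and with invariance under $x\mapsto-x$. Their examples
include $L_p$, with $s=\max(p,2)$, and many Orlicz spaces. We write
\[
\Delta_h^k=(T_h-I)^k,\qquad
\omega^k(f,t)_B=\sup_{|h|\le t}\|\Delta_h^kf\|_B .
\]
Our purpose is to give a short proof of their main theorem, in the following
form.

\begin{theorem}\label{main}
Suppose $B$ is a Banach space of functions on $\R^d$ or $\T^d$ which satisfies
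\eqref{convex} and \eqref{transl}. Then for $f\in B$, $r=1,2,\dots$ and $t>0$
\begin{equation}\label{lower}
\Big\{\sum_{j=0}^\infty2^{-jrs}\omega^{r+1}(f,2^jt)_B^s\Big\}^{1/s}
\le C\omega^r(f,t)_B
\end{equation}
with $C=2^{r+3}(2r+2)^dm^{-1/s}$. In particular, for $n=1,2,\dots$
\begin{equation}\label{dyadic}
2^{-nr}\Big\{\sum_{j=1}^n2^{jrs}\omega^{r+1}(f,2^{-j})_B^s\Big\}^{1/s}
\le C\omega^r(f,2^{-n})_B .
\end{equation}
\end{theorem}

The inequality \eqref{dyadic} is \cite[Th.~1.1]{Di-Pr}, and \eqref{lower}
contains \cite[Th.~9.4]{Di-Pr}. Here the series is infinite, the constant is
explicit, and invariance under $x\mapsto-x$ is not assumed.

The difficulty is that \eqref{convex} controls the steps $u,2u,4u,\dots$ for
one vector $u$, while each term of \eqref{lower} has its own supremum, over all
directions. For $d>1$ the proof in \cite[Section~9]{Di-Pr} averages over
spheres and moves the average inside the norm. A strong converse inequality
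from \cite{Da-Di}, transferred to $B$ by duality, turns the result into a
$K$-functional of a power of the Laplacian. A Jackson-type inequality then
leads to best approximation, and a weak converse inequality leads back to
$\omega^{r+1}$. Finally, an extra term $t^{rs}\|f\|_B^s$ is removed with
Bernstein and Landau--Kolmogorov inequalities.

We average over solid balls and keep the average outside the norm. All the
steps just listed then become unnecessary, because this average already
dominates the supremum. The model is the treatment of one-parameter semigroups
in \cite[Section~8]{Di-Pr}, and the two lemmas we need are not new.
Lemma~\ref{basic} is inequality (2.4) of \cite{Di-Pr}, whose idea comes from
\cite{Di}. Lemma~\ref{aver} is well known for $L_p$ (see
\cite[pp.~184--185]{De-Lo} and \cite[Property~6]{Ko-Ti}). Both are proved
below. What we add is the observation that, with a ball as the set of steps,
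they give the full multivariate theorem at once.

The whole proof of Theorem~\ref{main} is in Sections~\ref{Sbasic} and
\ref{Saver}. The remaining sections are supplements. In Section~\ref{Sjackson}
we deduce the sharp Jackson inequality, which in \cite{Di-Pr} had to be proved
first. In Section~\ref{Sdim} we find the order in $d$ of the best constant,
a result which appears to be new. From now on $\|\cdot\|$ is the norm of $B$,
$f$ is an arbitrary element of $B$, and $k$ and $r$ are positive integers.

\section{The basic inequality}\label{Sbasic}

The convexity condition enters only through the following lemma.

\begin{lemma}\label{basic}
Suppose $B$ satisfies \eqref{convex} and \eqref{transl}. Then for $u\in\R^d$
\begin{equation}\label{step}
m2^{-s}\|\Delta_u^{r+1}f\|^s
\le\|\Delta_u^rf\|^s-2^{-rs}\|\Delta_{2u}^rf\|^s .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\frac12(T_u+I)$, so that $\|A\|\le1$ and $\Delta_{2u}=2A\Delta_u$. Take
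$F=A\Delta_u^rf$ and $G=\frac12\Delta_u^{r+1}f$. Then $F+G=T_u\Delta_u^rf$ and
$F-G=\Delta_u^rf$, and \eqref{convex} gives
\[
m\|G\|^s\le\|\Delta_u^rf\|^s-\|F\|^s .
\]
It remains to note that $\|F\|\ge\|A^{r-1}F\|=2^{-r}\|\Delta_{2u}^rf\|$.
\end{proof}

\section{Averaged moduli and the proof of Theorem \ref{main}}\label{Saver}

By \eqref{transl}, $\|\Delta_u^kf\|$ is a continuous function of $u$. For the
ball $U_t=\{u\in\R^d:|u|\le t\}$, of volume $|U_t|$, we set
\[
\w^k(f,t)=\Big\{\frac1{|U_t|}\int_{U_t}\|\Delta_u^kf\|^s\,du\Big\}^{1/s}.
\]
Clearly $\w^k(f,t)\le\omega^k(f,t)_B$. The converse holds up to a constant.

\begin{lemma}\label{aver}
Suppose $B$ satisfies \eqref{transl}. Then for $t>0$
\[
\omega^k(f,t)_B\le2^{k+1}(2k)^d\,\w^k(f,t).
\]
\end{lemma}

\begin{proof}
Let $h,y\in\R^d$. Summing
$(-1)^{k+\nu+\ell}\binom k\nu\binom k\ell T_{\ell(h+\nu y)}$ over
$0\le\nu,\ell\le k$ in the two possible orders, we obtain
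\[
\sum_{\nu=0}^k(-1)^\nu\binom k\nu\Delta_{h+\nu y}^k
=\sum_{\ell=0}^k(-1)^\ell\binom k\ell T_{\ell h}\Delta_{\ell y}^k .
\]
The first term on the left is $\Delta_h^k$, and the first term on the right is
zero. Hence
\begin{equation}\label{ident}
\|\Delta_h^kf\|\le\sum_{\nu=1}^k\binom k\nu
\big(\|\Delta_{h+\nu y}^kf\|+\|\Delta_{\nu y}^kf\|\big).
\end{equation}
Fix $h\in U_t$, put $y=(u-h)/(2k)$, and average \eqref{ident} over $u\in U_t$.
With $\lambda=\nu/(2k)\le\frac12$, the two steps on the right are
\[
h+\nu y=(1-\lambda)h+\lambda u\qquad\text{and}\qquad \nu y=\lambda(u-h).
\]
As a function of $u$, each of them is an affine map of $U_t$ into itself with
Jacobian $\lambda^d\ge(2k)^{-d}$. By a change of variables and H\"older's
inequality, each norm on the right of \eqref{ident} therefore has average at
most $(2k)^d\w^k(f,t)$. The coefficients of these norms add up to less than
$2^{k+1}$.
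\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Average \eqref{step} over $u\in U_t$, noting that $2u$ then ranges over
$U_{2t}$. Lemma~\ref{aver} with $k=r+1$ bounds the left side from below, and
we get
\begin{equation}\label{drop}
C^{-s}\omega^{r+1}(f,t)_B^s\le\w^r(f,t)^s-2^{-rs}\w^r(f,2t)^s
\end{equation}
with the constant $C$ of the theorem. Replace $t$ by $2^jt$, multiply by
$2^{-jrs}$ and add for $0\le j\le L$. The right side telescopes, so that
\[
C^{-s}\sum_{j=0}^L2^{-jrs}\omega^{r+1}(f,2^jt)_B^s
\le\w^r(f,t)^s\le\omega^r(f,t)_B^s .
\]
Letting $L\to\infty$ gives \eqref{lower}. Taking $t=2^{-n}$ and $L=n-1$, and
replacing $j$ by $n-j$, gives \eqref{dyadic}.
\end{proof}

\begin{remark}
We never used that the elements of $B$ are functions. The proof applies to
any strongly continuous group $\{T_h\}_{h\in\R^d}$ of linear isometries of a
normed space satisfying \eqref{convex}. This is why $\R^d$ and $\T^d$ need no
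separate treatment.
\end{remark}

\section{Sharp Jackson inequality on $\R^d$ or $\T^d$}\label{Sjackson}

So that Fourier transforms are defined, we assume in this section that $B$ is
continuously imbedded in the tempered distributions on $\R^d$. Functions on
$\T^d$ are regarded as $2\pi$-periodic in each variable. Let
\[
E_\lambda(f)_B=\inf\big\{\|f-\varphi\|:\ \varphi\in B,\
\supp\widehat\varphi\subset\{\xi:|\xi|<\lambda\}\big\}.
\]
On $\T^d$ this is the error of best approximation by trigonometric polynomials
with frequencies of length less than $\lambda$. The next result is
\cite[Th.~9.3]{Di-Pr}.

\begin{theorem}\label{jackson}
Suppose $B$ is as above and satisfies \eqref{convex} and \eqref{transl}. Then
for $t>0$
\[
\Big\{\sum_{j=0}^\infty2^{-jrs}E_{1/(2^jt)}(f)_B^s\Big\}^{1/s}
\le C_1\omega^r(f,t)_B,
\]
where $C_1$ depends only on $r$, $s$, $m$ and $d$.
\end{theorem}

\begin{proof}
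By \eqref{lower}, it suffices to have the ordinary Jackson inequality
$E_{1/t}(f)_B\le C_2\omega^k(f,t)_B$ for $k=r+1$. We recall its classical
proof. For $\nu=1,2,\dots$ we have
$\Delta_{\nu v}=(I+T_v+\dots+T_v^{\nu-1})\Delta_v$. Choosing
$|z|<\nu\le1+|z|$ and $v=tz/\nu$ for the second of the following inequalities,
we obtain
\begin{equation}\label{dil}
\|\Delta_{\nu v}^kf\|\le\nu^k\|\Delta_v^kf\|,\qquad
\|\Delta_{tz}^kf\|\le(1+|z|)^k\omega^k(f,t)_B\qquad(v,z\in\R^d).
\end{equation}
Fix a real Schwartz function $K$ with $\int K=1$ and
$\supp\widehat K\subset\{\xi:|\xi|<1\}$. Using $B$-valued integrals, define
\[
\varphi=f-\int_{\R^d}K(z)(I-T_{tz})^kf\,dz
=\sum_{\nu=1}^k(-1)^{\nu+1}\binom k\nu\int_{\R^d}K(z)T_{\nu tz}f\,dz .
\]
The $\nu$-th integral on the right has Fourier transform
$\widehat K(-\nu t\xi)\widehat f(\xi)$, which is supported in
$\{|\xi|<1/t\}$. By \eqref{dil}, $\|f-\varphi\|\le C_2\omega^k(f,t)_B$ with
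$C_2=\int|K(z)|(1+|z|)^k\,dz$.
\end{proof}

\section{Dependence of the constant on the dimension}\label{Sdim}

The ball gives the shortest proof, but its constant is exponential in $d$.
Averaging against the Gaussian measure gives the correct order. Gaussian
smoothing was used to control the dimension in related Littlewood--Paley and
Sobolev--Besov inequalities by Hyt\"onen and Naor \cite{Hy-Na} and by
Hyt\"onen and Merikoski \cite{Hy-Me}.

\begin{theorem}\label{dim}
{\rm(a)} Theorem~\ref{main} holds with
$C=6(2r+2)^{r+1}m^{-1/s}(4rsd)^{r/2}$.

{\rm(b)} For all $d\ge1$ and $2\le s<\infty$ there is a Banach space of
functions on $\T^d$, satisfying \eqref{convex} with $m=1$ and \eqref{transl},
in which \eqref{dyadic} can hold for all $f$ and $n$ only if
$C\ge3^{-r-1}\big(d/(rs)\big)^{r/2}$.
\end{theorem}

\begin{proof}
We use two classical moment bounds, valid for $p\ge2$. A standard Gaussian
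variable has $L_p$ norm at most $\sqrt p$. Khinchin's inequality states that
$2^{-d}\sum_{\varepsilon\in\{-1,1\}^d}|\varepsilon\cdot h|^p\le p^{p/2}|h|^p$
for $h\in\R^d$.

(a) Let $\gamma$ be the standard Gaussian measure on $\R^d$, and put
\[
\psi(z)=\|\Delta_{tz}^kf\|,\qquad g^k(t)=\|\psi\|_{L_s(\gamma)}.
\]
For $|h|\le t$, \eqref{ident} with $y=tz$ and \eqref{dil} give
\[
\|\Delta_h^kf\|\le k^k\sum_{\nu=1}^k\binom k\nu
\Big(\psi\Big(z+\frac h{\nu t}\Big)+\psi(z)\Big).
\]
If $|b|\le1$, then by the Cauchy--Schwarz inequality and $s\ge2$
\[
\int\psi(z+b)\,d\gamma(z)=\int\psi(z)e^{b\cdot z-|b|^2/2}\,d\gamma(z)
\le e^{|b|^2/2}\|\psi\|_{L_2(\gamma)}\le2g^k(t).
\]
Integrating in $z$, we obtain $\omega^k(f,t)_B\le3(2k)^kg^k(t)$, which replaces
Lemma~\ref{aver}. Now integrate \eqref{step} with $u=tz$ against $\gamma$ and
telescope as before. This bounds the left side of \eqref{lower} by
$6(2r+2)^{r+1}m^{-1/s}g^r(t)$. Minkowski's inequality in $L_{rs/2}(\gamma)$,
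applied to $z_1^2+\dots+z_d^2$, shows that $|z|$ has $L_{rs}(\gamma)$ norm at
most $\sqrt{rsd}$. Hence, by \eqref{dil},
\[
g^r(t)\le\big(1+\sqrt{rsd}\,\big)^r\omega^r(f,t)_B
\le(4rsd)^{r/2}\omega^r(f,t)_B .
\]

(b) Let $N=2^d$, and let $B$ consist of the trigonometric polynomials of
degree at most $2^N$ in each variable, with the $\ell_s$ norm of the
coefficients. Then \eqref{transl} is clear, and \eqref{convex} with $m=1$
follows by summing the scalar inequality
\[
\tfrac12\big(|\alpha+\beta|^s+|\alpha-\beta|^s\big)
\ge\big(|\alpha|^2+|\beta|^2\big)^{s/2}\ge|\alpha|^s+|\beta|^s
\]
over the coefficients. List the elements of $\{-1,1\}^d$ as
$\varepsilon_1,\dots,\varepsilon_N$ and set
\[
f(x)=\sum_{\nu=1}^N2^{-\nu r}\exp(i2^\nu\varepsilon_\nu\cdot x).
\]
As $|e^{i\theta}-1|\le|\theta|$, we have
$\|\Delta_h^rf\|^s\le\sum_\nu|\varepsilon_\nu\cdot h|^{rs}$, and Khinchin's
inequality gives
\begin{equation}\label{upper}
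\omega^r(f,2^{-n})_B\le N^{1/s}(rs)^{r/2}2^{-nr}.
\end{equation}
Choose the integer $a\ge0$ for which $\theta=2^{-a}\sqrt d$ lies in
$(\frac12,1]$, so that $|e^{i\theta}-1|>\frac13$. For $j=\nu+a$ the step
$h=2^{-j}\varepsilon_\nu/\sqrt d$ has length $2^{-j}$ and satisfies
$2^\nu\varepsilon_\nu\cdot h=\theta$. Keeping only the $\nu$-th term of
$\Delta_h^{r+1}f$, we find
\[
2^{jr}\omega^{r+1}(f,2^{-j})_B\ge2^{ar}3^{-r-1}\ge d^{r/2}3^{-r-1},
\qquad a<j\le a+N.
\]
For $n=a+N$ the left side of \eqref{dyadic} is thus at least
$2^{-nr}N^{1/s}d^{r/2}3^{-r-1}$. Comparison with \eqref{upper} completes the
proof.
\end{proof}

\begin{remark}
For $s=2$ the space in (b) is a subspace of $L_2(\T^d)$ with normalized
measure. Since the constant in \eqref{step} does not depend on $d$, no proof
of Theorem~\ref{main}, even for $L_2$, can do without a step such as
Lemma~\ref{aver} in which the dimension appears.
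\end{remark}

\end{document}
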